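\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, enumerate, fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\title{DP-3-coloring of planar graphs with fewer forbidden cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Loeb, Yin and Yu gave five conditions on short cycles under which a planar graph is DP-$3$-colorable. We weaken all five. In particular, a planar graph is DP-$3$-colorable if it has no cycles of length $4$, $5$, $8$ or $9$, a case left open by Liu, Loeb, Rolek, Yin and Yu. The same holds if it has no $4$- or $6$-cycles and its triangles are at distance at least two, or if it has no $5$- or $6$-cycles and its triangles are at distance at least three.
\end{abstract}

\maketitle

\section{Introduction}

Much of the work on $3$-coloring planar graphs asks which short cycles have to be excluded. By Gr\"otzsch's theorem~\cite{G59}, excluding triangles is enough for ordinary coloring. For list coloring it is not, as Voigt~\cite{V95} showed, but Thomassen~\cite{T95} proved that girth five suffices.

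Dvo\v{r}\'ak and Postle~\cite{DP18} proved that planar graphs with no cycles of lengths $4$ to $8$ are $3$-choosable. For that purpose they defined a more general kind of coloring, in which vertices can be identified.

\begin{definition}
A \emph{cover} of a graph $G$ consists of pairwise disjoint lists $L(v)$ for $v\in V(G)$, and a matching $M_{uv}$ between $L(u)$ and $L(v)$ for each edge $uv$. A \emph{coloring} picks $\varphi(v)\in L(v)$ for every $v$ so that $\varphi(u)\varphi(v)\notin M_{uv}$ for every edge $uv$. For an integer function $h$ on $V(G)$, the graph is \emph{DP-$h$-colorable} if every cover with $|L(v)|\ge h(v)$ for all $v$ has a coloring.
\end{definition}

Every DP-$3$-colorable graph is $3$-choosable. The converse fails, and there are even bipartite planar graphs that are not DP-$3$-colorable~\cite{BK17}.

Two cycles are \emph{adjacent} if they have a common edge, and \emph{normally adjacent} if their intersection is one edge together with its ends. We write $d^\Delta$ for the least distance between two distinct triangles of $G$, with $d^\Delta=\infty$ if there are fewer than two. Our starting point is the following theorem.

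\begin{thm}[Liu, Loeb, Yin and Yu~\cite{LLYY}]\label{old}
Each of the following conditions implies that a planar graph is DP-$3$-colorable:
\begin{enumerate}[(1)]
\item no $\{3,6,7,8\}$-cycles;
\item no $\{3,5,6\}$-cycles;
\item no $\{4,5,6,9\}$-cycles;
\item no $\{4,5,7,9\}$-cycles;
\item no $\{5,6,7\}$-cycles and $d^\Delta\ge2$.
\end{enumerate}
\end{thm}

Several other sufficient conditions have been found since.
\begin{itemize}
\item Liu, Loeb, Rolek, Yin and Yu~\cite{LLRYY} excluded the lengths $4$ and $9$ together with two lengths from $\{5,6,7,8\}$. They settled every choice except $\{4,5,8,9\}$, which they left open. The sets $\{4,7,9\}$ and $\{4,6,8\}$ were later shown to suffice~\cite{KJZ,JKZ}.
\item Yin and Yu~\cite{YY} treated $\{4,5\}$ with $d^\Delta\ge3$, and $\{4,5,6\}$ with $d^\Delta\ge2$.
\item Rao and Wang~\cite{RW} treated $\{5,6,8\}$ and $\{4,5,7\}$ with $d^\Delta\ge2$, and $\{5,6,9\}$ with no adjacent triangles.
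\item Han, Wang, Wu, Zhou and Zhu~\cite{HWWZZ} treated triangle-free graphs with no $4$-cycle normally adjacent to a $4$- or $5$-cycle. This contains (1) and (2).
\end{itemize}

A \emph{cactus} is a connected graph in which every block is a vertex, an edge or a cycle. A \emph{cactus partition} of $G$ is a partition of $V(G)$ into parts that induce cacti, with at most one edge between any two parts. Its \emph{quotient} is the simple graph obtained by contracting each part to a vertex.

\begin{thm}\label{main}
A planar graph $G$ is DP-$3$-colorable in each of the following cases.
\begin{enumerate}[(A)]
\item $G$ has a cactus partition whose quotient is triangle-free and has no $4$-cycle normally adjacent to a $4$- or $5$-cycle.
\item $G$ has no $\{4,5,9\}$-cycles, and no $6$-cycle of $G$ is adjacent to two triangles.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Each of the following conditions implies that a planar graph is DP-$3$-colorable:
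\begin{enumerate}[(i)]
\item no $\{4,5,8,9\}$-cycles;
\item no $\{4,6\}$-cycles and $d^\Delta\ge2$;
\item no $\{5,6\}$-cycles and $d^\Delta\ge3$;
\item no $\{5,6,k\}$-cycles for some $k\in\{7,8,9,10,11\}$, and $d^\Delta\ge2$;
\item no $\{6,7\}$-cycles, no $4$-cycle adjacent to a triangle, and $d^\Delta\ge2$;
\item every cycle other than a triangle has at least five edges that lie in no triangle.
\end{enumerate}
\end{cor}

Theorem~\ref{main} contains all of Theorem~\ref{old}. Conditions (1) and (5) are special cases of (v), and (2) is a special case of (iii). Conditions (3) and (4) are special cases of (B), which allows cycles of lengths $6$, $7$ and $8$ simultaneously. Part (i) is the case left open in~\cite{LLRYY}, and (ii) removes the length $5$ from the second result of Yin and Yu. Case (A) also gives short proofs of all four distance results quoted above from~\cite{YY,RW}. The bipartite examples of~\cite{BK17} show that the length $6$ cannot be omitted from (iii) or (v).

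Two natural statements remain beyond our arguments. We do not prove that the condition on $6$-cycles can be dropped from (B). Nor do we prove (iii) with $d^\Delta\ge2$, although Theorem~\ref{six} shows that a counterexample would need a $7$-cycle adjacent to two triangles and to a $4$-cycle.

For (A) we would like to identify the vertices of each triangle, in the spirit of~\cite{DP18}. Some covers do not allow this. We show that a cactus can nevertheless play the role of a single vertex in the greedy procedure behind weak degeneracy, a notion of Bernshteyn and Lee~\cite{BL}, and then apply the theorem of~\cite{HWWZZ} to the quotient. The argument uses disjoint colorings, as in list packing~\cite{CCDK}.

For (B) we combine Euler's formula with a lower bound on the size of critical graphs. This idea comes from Kostochka and Yancey~\cite{KY} (see also~\cite{BKLY}), and the bound we need is due to Bradshaw, Choi, Kostochka and Xu~\cite{BCKX}.

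Section~\ref{tools} collects the reductions and sets up the charges. Case (A) and its consequences are proved in Section~\ref{secA}, and case (B) in Section~\ref{secB}.

\section{Reducible configurations and an outline of the discharging}\label{tools}

All graphs are finite and simple. A $k$-vertex has degree $k$. A $k$-face or $k^+$-face $f$ has length $d(f)=k$ or $d(f)\ge k$, respectively. Two faces are adjacent if they share an edge.

\subsection{Contracting cacti}

We recall the definition from~\cite{BL}. Give each vertex $v$ of a graph the value $g(v)=2$, and consider two moves.
\begin{itemize}
\item \emph{Delete $u$}: remove $u$, and decrease $g$ by one at each of its remaining neighbors.
\item \emph{Delete $u$ and save $w$}: this requires a remaining neighbor $w$ with $g(u)>g(w)$. Remove $u$, and decrease $g$ by one at each of its remaining neighbors other than $w$.
\end{itemize}
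The graph is \emph{weakly $2$-degenerate} if some sequence of moves removes all vertices while $g$ stays nonnegative. The next theorem strengthens a $3$-choosability result of Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski~\cite{DLS}.

\begin{thm}[{\cite[Corollary 1]{HWWZZ}}]\label{han}
A triangle-free planar graph with no $4$-cycle normally adjacent to a $4$- or $5$-cycle is weakly $2$-degenerate.
\end{thm}

In this subsection all lists have size three and all matchings are perfect. This loses nothing when proving DP-$3$-colorability. Two colorings are \emph{disjoint} if they differ at every vertex.

\begin{lem}\label{pair}
Let $T$ be a cactus with a cover, let $x\in V(T)$, and let $\alpha,\beta\in L(x)$ be distinct. Then $T$ has disjoint colorings $\varphi,\psi$ with $\varphi(x)=\alpha$ and $\psi(x)=\beta$.
\end{lem}

\begin{proof}
We must give each vertex $v$ one of the six ordered pairs $(\varphi(v),\psi(v))$ of distinct colors. Along a path, name the colors $a,b,c$ so that each matching joins equal names. The pairs compatible with $(a,b)$ across one edge are
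\[(b,a),\quad (b,c),\quad (c,a).\]
Hence the pairs that can be reached from $(a,b)$ along two edges are
\[(a,b),\quad (a,c),\quad (c,b),\quad (c,a),\quad (b,c).\]

Treat the blocks of $T$ in order, moving away from $x$. When a block is reached, exactly one of its vertices already has a pair. If the block is an edge, give its other end any compatible pair. Suppose it is a cycle $x_1x_2\ldots x_m$ and $x_1$ has a pair. Assign compatible pairs to $x_2,\ldots,x_{m-2}$ in turn. Five of the six pairs at $x_m$ can be reached from $x_{m-2}$ through $x_{m-1}$, and three are compatible with the pair at $x_1$. Some pair has both properties, so the cycle can be completed.
\end{proof}

\begin{lem}\label{contract}
If a graph $G$ has a cactus partition whose quotient $G'$ is weakly $2$-degenerate, then $G$ is DP-$3$-colorable.
\end{lem}

\begin{proof}
Fix a cover of $G$, and let $T_w$ be the cactus corresponding to $w\in V(G')$. We follow a sequence of moves that removes all of $G'$, and color $T_u$ when $u$ is removed. For each remaining vertex $w$ we maintain the following.
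\begin{itemize}
\item If $g(w)=2$, then no vertex of $T_w$ has a colored neighbor.
\item If $g(w)\le1$, then we have a set $S_w$ of $g(w)+1$ pairwise disjoint colorings of $T_w$, each compatible with all colors assigned so far.
\end{itemize}
This holds at the start. Suppose that the next move removes $u$. For every $x\in V(T_u)$, the colorings of $T_u$ compatible with the current partial coloring give $x$ at least $g(u)+1$ different colors. This follows from Lemma~\ref{pair} if $g(u)=2$, and from the disjointness of the members of $S_u$ otherwise.

If the move saves no vertex, use any compatible coloring of $T_u$. Suppose it saves $w$, and let $xy$ be the unique edge with $x\in V(T_u)$ and $y\in V(T_w)$. Since $g(w)<g(u)\le2$, the set $S_w$ is defined. Its members use $g(w)+1\le g(u)$ colors at $y$. We can therefore color $T_u$ so that the color of $x$ is matched to none of them, and $S_w$ is kept unchanged.

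Now let $z$ be a remaining neighbor of $u$ that is not saved. Only one edge joins $T_u$ to $T_z$, so the new colors forbid a single color $\gamma$ at a single vertex $y'$ of $T_z$. Before the move $g(z)\ge1$, since $g$ stays nonnegative. If $g(z)=2$, apply Lemma~\ref{pair} at $y'$ with the two colors other than $\gamma$, and let $S_z$ consist of the resulting colorings. If $g(z)=1$, at most one member of $S_z$ uses $\gamma$ at $y'$, and we keep one that does not.

Both properties thus hold after the move. When $G'$ is exhausted, $G$ is colored.
\end{proof}

\subsection{Minimal counterexamples}

We use two known results. The first is stated only for simple graphs, and only in the case that has no exceptional graphs.

\begin{thm}[{\cite[Theorem 2.1]{BCKX}}]\label{bckx}
Let $h\colon V(G)\to\{1,2,3\}$ be not identically $3$. Suppose that $G$ is not DP-$h$-colorable but all its proper subgraphs are. If $n_i$ is the number of vertices with $h(v)=i$, then
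\[8n_3+4n_2+n_1-5|E(G)|\le-1.\]
\end{thm}

\begin{thm}[\cite{BKP,DP18}]\label{degree}
A $2$-connected graph that is neither a cycle nor a complete graph is DP-$h$-colorable for $h(v)=d(v)$.
\end{thm}

For $r\in V(G)$, let $h_r(r)=1$ and $h_r(v)=3$ for $v\ne r$. The pair $(G,r)$ is \emph{bad} if $G$ is not DP-$h_r$-colorable. A graph that is not DP-$3$-colorable forms a bad pair with each of its vertices. A cycle or face is \emph{low} if all its vertices are $3$-vertices different from $r$.

\begin{lem}\label{minimal}
Fix a class of graphs closed under taking subgraphs. Let $(G,r)$ be a bad pair with $G$ in the class and $|V(G)|+|E(G)|$ minimum. Then
\begin{enumerate}[(a)]
\item $G$ is $2$-connected, and every vertex other than $r$ has degree at least three;
\item no two distinct low cycles are adjacent;
\item $8|V(G)|-5|E(G)|\le6$.
\end{enumerate}
\end{lem}

\begin{proof}
By minimality, every proper subgraph of $G$ can be colored when one vertex has a prescribed color and all others have three colors.

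(a) Clearly $G$ has at least three vertices. Suppose that $G$ is the union of proper subgraphs $G_1$ and $G_2$ with at most one common vertex, where $r\in V(G_1)$. Color $G_1$, and then color $G_2$, keeping the color of the common vertex if there is one. This colors $G$, a contradiction. A vertex $v\ne r$ of degree at most two could be colored after $G-v$.

(b) Let $X$ be the union of the vertex sets of two such cycles. Then $G[X]$ is $2$-connected and is not a cycle. It is not complete either, since otherwise it would be a component $K_4$ of $G$ avoiding $r$. After $G-X$ is colored, each $v\in X$ has at least $d_{G[X]}(v)$ available colors. Theorem~\ref{degree} extends the coloring to $G$, a contradiction.

(c) Theorem~\ref{bckx} with $h=h_r$ gives $8(|V(G)|-1)+1-5|E(G)|\le-1$.
\end{proof}

\subsection{An outline of the discharging}

Let $(G,r)$ be as in Lemma~\ref{minimal}, with $G$ embedded in the plane. Every face is bounded by a cycle, and the $d(v)$ faces around a vertex $v$ are distinct. Assign the initial charges
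\[\mu(v)=5d(v)-14\qquad\text{and}\qquad \mu(f)=5d(f)-30\]
to vertices and faces. Euler's formula and Lemma~\ref{minimal}(c) give
\begin{equation}\label{sum}
\sum_{v}\mu(v)+\sum_f\mu(f)=2\bigl(8|V(G)|-5|E(G)|\bigr)-60\le-48.
\end{equation}
We will redistribute the charge so that the final charge $\mu^*$ equals $-14$ at $r$ and is nonnegative everywhere else. This contradicts~\eqref{sum}.

\section{Planar graphs with contractible triangles}\label{secA}

\begin{proof}[Proof of Theorem~\ref{main}(A)]
The parts are connected, so the quotient is planar. It is weakly $2$-degenerate by Theorem~\ref{han}, and Lemma~\ref{contract} applies.
\end{proof}

Suppose that $d^\Delta\ge2$. Then the triangles are disjoint, no edge joins two of them, and no vertex outside a triangle has two neighbors on it. So the triangles and the remaining single vertices form a cactus partition. In its quotient $G'$, the vertices that represent triangles are pairwise nonadjacent.

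Let $K$ be an $m$-cycle of $G'$. We say that $K$ \emph{bends} at a triangle if its two edges there have different ends in $G$. At each bend, join these two ends inside the triangle by a path of length one or two. This produces a cycle of $G$, which we call a \emph{lift} of $K$. If $K$ has $j$ bends, then
\begin{equation}\label{lift}
j\le m/2,\quad\text{and $K$ has a lift of every length from $m+j$ to $m+2j$.}
\end{equation}
When $m=3$ we have $j=1$, because every triangle of $G$ lies within one part.

\begin{thm}\label{six}
Let $G$ be a planar graph with $d^\Delta\ge2$, with no $6$-cycle, and with no $4$-cycle adjacent to a triangle. If $G$ is not DP-$3$-colorable, then one of the following holds.
\begin{enumerate}[(a)]
\item Some $4$-cycle is normally adjacent to a $5$-cycle. In particular, $G$ has a $7$-cycle.
\item Some $4$-cycle is normally adjacent to a $7$-cycle that is adjacent to two triangles. Moreover, $d^\Delta=2$ and $G$ has cycles of all lengths from $7$ to $11$.
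\end{enumerate}
\end{thm}

\begin{proof}
A triangle of $G'$ would lift to a $4$-cycle adjacent to a triangle, so $G'$ is triangle-free. By~\eqref{lift}, a $4$-cycle of $G'$ with one or two bends would lift to a $6$-cycle. Hence the $4$-cycles of $G'$ have no bends.

By Theorem~\ref{main}(A), some $4$-cycle $K$ of $G'$ is normally adjacent to an $m$-cycle $K'$ with $m\in\{4,5\}$. Let $C$ be the lift of $K$, and let $C'$ be any lift of $K'$. The $4$-cycle $C$ has one vertex in each of four parts. Two of these parts are avoided by $C'$, and in the other two the vertex of $C$ is an end of the common edge. So $C$ and $C'$ are normally adjacent. Deleting their common edge from $C\cup C'$ leaves a cycle of length $|C'|+2$.

If $m=4$, this is a $6$-cycle. Thus $m=5$. Let $j\le2$ be the number of bends of $K'$. If $j=0$, then (a) holds. If $j=1$, then $K'$ lifts to a $6$-cycle, which is impossible.

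Let $j=2$. Then $C'$ can have length $7$, $8$ or $9$, and we also obtain cycles of lengths $10$ and $11$. The lift of length $7$ is adjacent to the two triangles at the bends. On $K'$ these triangles have a common neighbor, which is a single vertex of $G$. Hence $d^\Delta=2$, and (b) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}(ii)--(vi)]
A $4$-cycle adjacent to a triangle gives a $5$-cycle or two adjacent triangles. So each of (ii)--(v) implies the hypotheses of Theorem~\ref{six}. Each of them also rules out both (a) and (b).

For (vi), let $G_0$ be the spanning subgraph formed by the edges that lie in triangles, and take the vertex sets of its components as parts. Every cycle of $G_0$ is a triangle, so these components are cacti. Contract all edges of $G_0$, keeping every other edge. Suppose the resulting multigraph has a loop, two parallel edges, or a cycle of length three or four. Adding paths inside the parts, we obtain a cycle of $G$ with at least one and at most four edges outside $G_0$. This cycle is not a triangle, contrary to (vi). We therefore have a cactus partition whose quotient has girth at least five, and Theorem~\ref{main}(A) applies.
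\end{proof}

The lifts also recover the two remaining distance results of~\cite{YY,RW}. Suppose that $d^\Delta\ge2$ and $G$ has no $\{4,5\}$-cycles. By~\eqref{lift}, a cycle of $G'$ of length at most four must be a $4$-cycle with two bends. Such a cycle forces $d^\Delta=2$ and lifts to a $7$-cycle. So $G'$ has girth at least five if $d^\Delta\ge3$ or if $G$ has no $7$-cycle.

\section{Planar graphs without $\{4,5,9\}$-cycles}\label{secB}

We prove Theorem~\ref{main}(B) in a form that allows one precolored vertex.

\begin{thm}\label{459}
Let $G$ be a planar graph without $\{4,5,9\}$-cycles in which no $6$-cycle is adjacent to two triangles. Then $G$ is DP-$h_r$-colorable for every $r\in V(G)$.
\end{thm}

We first record three facts about graphs without $\{4,5\}$-cycles.
\begin{enumerate}[(F1)]
\item No two triangles are adjacent.
\item No $6$-cycle has a chord.
\item If two triangles are normally adjacent to a cycle $C$ of length $6$ or $7$, then their vertices outside $C$ are distinct. Hence there is a cycle of length $|C|+2$.
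\end{enumerate}
The first two are immediate. For (F3), suppose that the triangles share a vertex $w$ outside $C$. By (F1), their edges on $C$ are disjoint. One of the two arcs of $C$ between these edges has length one or two, and either possibility gives a $4$-cycle through $w$.

So in such a graph, a $6$-cycle adjacent to two triangles yields cycles of lengths $6$, $7$ and $8$. Theorem~\ref{459} therefore implies Corollary~\ref{cor}(i), as well as parts (3) and (4) of Theorem~\ref{old}.

\medskip

Suppose that Theorem~\ref{459} fails. Its hypothesis passes to subgraphs, so we may take a bad pair $(G,r)$ as in Lemma~\ref{minimal} and embed $G$ in the plane. Every face has length $3$, $6$, $7$, $8$ or at least $10$.

Let $b(v)$ be the number of $6^+$-faces at a vertex $v$. By (F1), $b(v)\ge d(v)/2$, so $b(v)\ge2$ for $v\ne r$. A vertex $v\ne r$ is \emph{tight} if $b(v)=2$, and \emph{heavy} if $b(v)\ge4$. A tight vertex is either a $3$-vertex on one $3$-face or a $4$-vertex on two. In both cases, each $3$-face at $v$ shares an edge at $v$ with each of the two $6^+$-faces at $v$.

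\begin{lem}\label{faces}
A face $f$ with $6\le d(f)\le8$ is adjacent to at most one $3$-face. It has at most two tight vertices, and they lie on that $3$-face. If $d(f)=6$, then the two faces share exactly one edge, and each tight vertex of $f$ is a $3$-vertex and an end of this edge.
\end{lem}

\begin{proof}
For $d(f)=6$, all claims follow from the hypothesis on $6$-cycles, (F2), and the description of tight vertices.

Let $d(f)\in\{7,8\}$, and let $T=uvw$ be a $3$-face with $uv$ on $f$. Suppose that $w$ also lies on $f$. It splits the rest of the boundary of $f$ into paths to $u$ and to $v$ of total length at most seven. One of them, say the path to $u$, has length at most three. Together with $uw$, a path of length two would contradict (F1), and one of length three would form a $4$-cycle. So both $uv$ and $uw$ lie on $f$. Then $d(u)=2$, and hence $u=r$. Call $T$ \emph{exceptional} in this case. At most one $3$-face adjacent to $f$ is exceptional, and all others are normally adjacent to $f$.

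If $d(f)=8$, a normally adjacent $3$-face would give a $9$-cycle. Let $d(f)=7$. Two normally adjacent $3$-faces would give a $9$-cycle by (F3). If $T$ is exceptional, replace the path $vrw$ on $f$ by the edge $vw$. The resulting $6$-cycle is adjacent to $T$ and to every other $3$-face adjacent to $f$, so there is no other.

Thus $f$ is adjacent to at most one $3$-face. That face contains every tight vertex of $f$, and it shares at most two vertices other than $r$ with $f$.
\end{proof}

Let $H$ be a $6$-face that does not contain $r$. An edge of $H$ is \emph{special} if it has a tight end and lies on no $3$-face. We call $H$ its \emph{receiver}, and the other face on it its \emph{donor}. By Lemma~\ref{faces}, a special edge has exactly one tight end, and this end is a $3$-vertex. Each tight vertex of $H$ lies on exactly one special edge.

\begin{lem}\label{donor}
Every donor is a $7^+$-face.
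\end{lem}

\begin{proof}
Let $ap$ be special, with $a$ tight. Let $H=aa'x_1x_2x_3p$ be its receiver, and let $aa'y$ be the $3$-face at $a$. The donor $F$ is a $6^+$-face, and it contains the path $pay$ because $d(a)=3$. Suppose that $F=ayz_1z_2z_3p$ is a $6$-face. By (F2), $y$ is not on $H$ and $a'$ is not on $F$.

If no $x_i$ equals any $z_j$, then $a'x_1x_2x_3pz_3z_2z_1y$ is a $9$-cycle. So let $x_i=z_j$, with $i$ minimum. Follow $H$ from $a'$ to $x_i$, and then $F$ back to $y$. This path has length $i+j\ge2$. Closing it by $ya'$ or by $yaa'$ gives cycles of lengths $i+j+1$ and $i+j+2$. Neither length is $4$ or $5$, so $i+j\ge5$.

If $\{i,j\}=\{2,3\}$, then $H$ or $F$ has a chord at $p$, contrary to (F2). If $i=j=3$, then $H$ and $F$ share two edges at $p$, so $d(p)=2$. This is impossible since $p\ne r$.
\end{proof}

In particular, each special edge has a unique receiver. We use the following rules.

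\begin{enumerate}[(R1)]
\item The vertex $r$ gives $5$ to each incident face. Every other vertex gives $5$ to each incident $3$-face.
\item Every tight vertex gets $2$ from each incident $6^+$-face.
\item A vertex $v\ne r$ gives each incident $6^+$-face $\frac13$ if $b(v)=3$, and $\frac32$ if $v$ is heavy.
\item Each donor $F$ sends charge through its special edges to their receivers.
\begin{itemize}
\item If $d(F)\le8$, then $F$ sends $\frac83$ in total, divided equally among its special edges.
\item Let $d(F)\ge10$, and let $e$ be a special edge of $F$ with non-tight end $p$. If $e$ is the only special edge of $F$ at $p$, then $F$ sends $\frac73$ through $e$. Otherwise it sends $\frac43$ through $e$ if the receiver of $e$ is low, and $1$ if not.
\end{itemize}
\end{enumerate}

\begin{lem}\label{others}
We have $\mu^*(r)=-14$. Every other vertex, and every face of length other than $6$, has nonnegative final charge.
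\end{lem}

\begin{proof}
The value at $r$ follows from (R1). A vertex $v\ne r$ has charge $5b(v)-14$ after (R1). If $b(v)=2$, it ends with $-4+2\cdot2=0$. If $b(v)=3$, it ends with $1-3\cdot\frac13=0$. If $b(v)\ge4$, it ends with $\frac72b(v)-14\ge0$.

A $3$-face ends with $-15+3\cdot5=0$. A face $F$ of length $7$ or $8$ has at most two tight vertices by Lemma~\ref{faces}, and it gets at least $\frac13$ from each of the others. So
\[\mu^*(F)\ge5-2\cdot2+5\cdot\tfrac13-\tfrac83=0.\]

Let $F$ be a $10^+$-face, and let $p$ be a non-tight vertex of $F$. We claim that $F$ sends at most $\frac73$ through the special edges at $p$. This can fail only if there are two such edges and both receivers are low. In that case $d(p)=3$, so the receivers are distinct faces sharing the third edge at $p$. This contradicts Lemma~\ref{minimal}(b).

Since $p$ gives at least $\frac13$ to $F$, the net loss of $F$ at $p$ is at most $2$. Each tight vertex also costs $2$, and every special edge has a non-tight end. Hence
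\[\mu^*(F)\ge5d(F)-30-2d(F)\ge0.\qedhere\]
\end{proof}

\begin{lem}\label{hex}
Every $6$-face $H$ has nonnegative final charge.
\end{lem}

\begin{proof}
The face $H$ starts with charge $0$. It pays only its tight vertices, of which there are at most two. If $H$ contains $r$, then $\mu^*(H)\ge5-4>0$. Assume that it does not.

A donor of length at most $8$ has at most two tight vertices, and hence at most two special edges. So every special edge carries at least $1$. If $H$ has no tight vertex, it pays nothing. If it has one, then $\mu^*(H)\ge-2+5\cdot\frac13+1>0$.

Suppose that $H=aa'p'q'qp$, where $a$ and $a'$ are tight and $T=aa'y$ is a $3$-face. After (R1)--(R3), the charge of $H$ is at least $-4+4\cdot\frac13=-\frac83$. The edges $ap$ and $a'p'$ are special. Their donors $F$ and $F'$ are the faces adjacent to $T$ along $ay$ and $a'y$, respectively.

\textbf{Case 1:} one of the donors, say $F$, has length at most $8$. By Lemma~\ref{faces}, the tight vertices of $F$ lie on $T$. If $y$ is tight, its two $6^+$-faces are $F$ and $F'$, so by Lemma~\ref{donor} it lies on no $6$-face. Thus every special edge of $F$ has tight end $a$ or $a'$, and its receiver is $H$. So $H$ gets $\frac83$ from $F$, as required.

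From now on both donors are $10^+$-faces.

\textbf{Case 2:} $H$ is low. Each of its two special edges carries at least $\frac43$, so $\mu^*(H)\ge0$.

\textbf{Case 3:} $H$ has a heavy vertex. Then $\mu^*(H)\ge-4+3\cdot\frac13+\frac32+2\cdot1>0$.

\textbf{Case 4:} $H$ is not low and has no heavy vertex. By symmetry, $p$ or $q$ has degree at least four. We show that $ap$ is the only special edge of $F$ at $p$. Suppose that the other edge $a''p$ of $F$ at $p$ is special, with receiver $H''$. Since $p$ is not tight, $a''$ is tight.

The face across $pq$ from $H$ is a $6^+$-face by Lemma~\ref{faces}. This face, $H$, $F$ and $H''$ occur consecutively around $p$. If $d(p)\ge4$, they are distinct and $p$ is heavy. So $d(p)=3$, the edge $pq$ lies on $H''$, and $d(q)\ge4$.

The only edge of $H$ on a $3$-face is $aa'$. The only edge of $H''$ on a $3$-face is its edge at $a''$ other than $a''p$. Neither edge contains $q$. Hence $H$, $H''$ and the two faces next to them around $q$ are all $6^+$-faces. These four faces are distinct because $d(q)\ge4$. So $q$ is heavy, a contradiction.

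Therefore $ap$ carries $\frac73$, and $\mu^*(H)\ge-\frac83+\frac73+1>0$.
\end{proof}

By Lemmas~\ref{others} and~\ref{hex}, the final charges sum to at least $-14$. This contradicts~\eqref{sum} and proves Theorem~\ref{459}. The proofs of Theorem~\ref{main} and Corollary~\ref{cor} are now complete.

\end{document}
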